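\documentclass[twoside]{article}
\usepackage{a4wide,amsmath,amssymb,mathptmx,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{question}[theorem]{\sc Question}
\newtheorem{definition}[theorem]{\sc Definition}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Dol}{{\rm Dol}}
\newcommand{\Hod}{{\rm Hod}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\per}{{\rm per}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
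\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On Bloch's conjecture for Chern classes of flat vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bloch's conjecture on Chern classes of flat vector bundles for the filtration on Chow groups defined by periods of algebraic forms over $\bar\QQ$. This holds in every rank and codimension, on every smooth complex projective variety. It follows that Bloch's conjecture itself, and its weak form modulo algebraic equivalence, are consequences of the Hodge, Bloch--Beilinson and period conjectures.

The main step is an unconditional extension of Reznikov's theorem to families in which both the variety and the flat bundle vary.
\end{abstract}

\section*{Introduction}

Let $(V,\nabla)$ be a flat vector bundle on a smooth complex projective variety $X$. A conjecture of S.~Bloch \cite{Bl} predicts that $c_i(V)$ belongs to the last step $F^i\CH^i(X)_\QQ$ of the Bloch--Beilinson filtration. Its weak form says that $c_i(V)$ is torsion modulo algebraic equivalence (see \cite[Conjectures 1.1 and 1.2]{La}). A.~Reznikov \cite{Re} proved that the Abel--Jacobi invariant of $c_i(V)$ is torsion for $i\ge2$, which accounts for the step $F^2$. This was recently extended to canonical extensions by J.~Iyer and C.~Simpson \cite{IS}. For bundles with large monodromy, A.~Langer \cite{La} obtained vanishing results in the Chow group: in codimension equal to the rank for non-rigid bundles, and in rank $2$ assuming the Bloch--Beilinson conjecture for some Shimura varieties. Here we treat all the steps of the filtration, with no assumption on the rank or on the monodromy.

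Existence of the Bloch--Beilinson filtration is open, so an unconditional statement must refer to a candidate for it. The usual candidates are obtained by spreading a cycle out over $\bar\QQ$ and taking the Leray filtration on an absolute cohomology of the total space. We use the version of Deligne cohomology whose de Rham part consists of algebraic forms over $\bar\QQ$, with no growth condition at infinity. We call the result the \emph{period filtration} $F^\bullet_\per$ (see Definition \ref{filtration}). Its first step consists of the homologically trivial cycles, and its second step lies in the kernel of the Abel--Jacobi map.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety. Let $V$ be a flat vector bundle on $X$, or a semistable Higgs bundle with vanishing rational Chern classes. Then for all $i\ge1$ we have
$$c_i(V)\in F^i_\per\CH^i(X)_\QQ .$$
\end{theorem}

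These classes need not vanish (see \cite{Iy1}). Absolute Hodge cohomology gives another candidate $F^\bullet_H$, studied in \cite{Le}, \cite{Sa} and \cite{GG}. To pass to it we need the following part of Grothendieck's period conjecture (see \cite[Chapter 13]{HM}):
\begin{quote}
(P) The de Rham--Betti realization of Nori motives over $\bar\QQ$ is full.
\end{quote}

\begin{corollary}\label{main2}
Let $X$ and $V$ be as above. If {\rm (P)} holds then $c_i(V)\in F^i_H\CH^i(X)_\QQ$. Assume in addition the Hodge conjecture, and injectivity of the rational Abel--Jacobi maps of smooth projective varieties over $\bar\QQ$. Then Bloch's conjecture holds, and $c_i(V)$ is torsion modulo algebraic equivalence for all $i\ge1$.
\end{corollary}

We do not prove the conclusions of this corollary unconditionally.

\medskip

Theorem \ref{main} follows from a version of Reznikov's theorem for families. A family of flat bundles over a complex manifold of dimension $<i$ has a Cheeger--Simons class $\hat c_i$ on the total space, with coefficients in $\CC/\QQ(i)$. Such relative classes were studied by Beilinson, Bloch and Esnault \cite{BE} and by Iyer \cite{Iy2}.

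\begin{theorem}\label{main3}
Let $\cX\to S$ be a smooth projective morphism with connected fibres over a smooth complex variety. Let $V$ be an algebraic vector bundle on $\cX$ with a relative integrable connection. Then there exists a dense Zariski open subset $S^\circ\subset S$ with the following property. For every $i\ge 2$ and every holomorphic map $S'\to S^\circ$ from a complex manifold of dimension $<i$, the class
$$\hat c_i(V)\in H^{2i-1}(\cX_{S'},\CC/\QQ(i))$$
lies in the step $L^{i-1}$ of the Leray filtration over $S'$. In particular, it vanishes if $S'$ is Stein of dimension at most $i-2$.
\end{theorem}

Reznikov's theorem is the case when $S$ is a point. He deforms the representation to one defined over $\bar\QQ$, shows that all its conjugates have vanishing volume, and applies Borel's theorem. In a family this would require a point of the character variety fixed by $\pi_1(S)$, and we have no such point. We replace it by an invariant homology class of top weight, which is motivic in a canonical way. Integration over this class, against a power of the $K_2$-lift of the symplectic form (cf.\ \cite{FG}), lands in the $K$-theory of $\bar\QQ$. On the Dolbeault side the same operation is restriction to an algebraic cycle, and any algebraic family can be joined to this cycle by rational curves. The interplay between weights and the Hitchin map is suggested by the $P=W$ conjecture \cite{CHM}, which we do not use.

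\medskip

Section 1 contains the definitions and the topological preliminaries. In Section 2 we describe the irreducible components of the Dolbeault moduli space. In Section 3 we prove the above results and end with a question.

\subsection*{Notation}

We set $k=\bar\QQ\subset\CC$, $G=\GL(r,\CC)$ and $K=U(r)$. Varieties are complex unless stated otherwise. Throughout, $f:\cX\to S$ is a smooth projective morphism with connected fibres over a smooth connected variety, and $f$ also denotes its base changes. A cohomology class \emph{vanishes generically} if it vanishes on a dense Zariski open subset.

All $\lambda$-connections, in particular Higgs bundles ($\lambda=0$), are integrable and semistable with vanishing rational Chern classes on the fibres of $f$. On a fixed fibre and for fixed $\lambda$ they form an abelian category, whose simple objects are the stable ones.

\section{Preliminaries}

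\subsection{The period filtration}

For a smooth $k$-variety $U$ let $H^m_\per(U,i)$ be the cohomology of
$$\Cone\Big(R\Gamma(U(\CC),\QQ(i))\oplus R\Gamma(U,\Omega^{\ge i}_{U/k})\to R\Gamma(U(\CC),\CC)\Big)[-1].$$
It receives a map from the analogous group formed with logarithmic forms, which is Deligne--Beilinson cohomology with de Rham part over $k$. So we have a cycle class map $\cl:\CH^i(U)_\QQ\to H^{2i}_\per(U,i)$. It sends Chern classes to the pull-backs of the universal classes on $B_\bullet\GL(r)$.

A \emph{spread} of $z\in\CH^i(X)_\QQ$ consists of a morphism $f:\cX\to S$ defined over $k$, a class $\cZ\in\CH^i(\cX)_\QQ$, and a $\CC$-point over the generic point of $S$ with fibre $(X,z)$.

\begin{definition}\label{filtration}
For $j\ge1$ we say that $z\in F^j_\per\CH^i(X)_\QQ$ if $z$ has a spread such that for every smooth affine $k$-variety $S'\to S$ of dimension $<j$ the class $\cl(\cZ_{S'})$ lies in the image of
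$$L^{j-1}H^{2i-1}(\cX_{S'},\CC)\to H^{2i}_\per(\cX_{S'},i).$$
\end{definition}

In other words, $\cZ_{S'}$ is homologically trivial and its Abel--Jacobi integral lies in $L^{j-1}$, modulo rational classes and classes of forms defined over $k$. This is modelled on the description of $F^\bullet_H$ given by the weak Lefschetz theorem (see the proof of Corollary \ref{main2}).

\subsection{Secondary classes of families of flat bundles}\label{secondary}

For an analytic space $S'$ let $\QQ(i)_{S'}$ be the complex $\QQ(i)\to\cO_{S'}\to\dots\to\Omega^{i-1}_{S'}$. Let $S'\to S$ be a holomorphic map from a complex manifold, and let $V$ be a holomorphic bundle on $\cX_{S'}$ with a relative integrable connection $\nabla$. The sheaf $V^\nabla$ is locally free over $f^{-1}\cO_{S'}$. Pulling back the universal Deligne classes by its transition functions, we get
$$\hat c_i(V),\ \widehat{\ch}_i(V)\in H^{2i}(\cX_{S'},f^{-1}\QQ(i)_{S'})=H^{2i}(S',Rf_*\QQ\otimes\QQ(i)_{S'}).$$
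The cone of $\CC/\QQ(i)[-1]\to\QQ(i)_{S'}$ is $\Omega^{\ge i}_{S'}$, which sits in degrees $\ge i$. So for $\dim S'<i$ these classes lie in $H^{2i-1}(\cX_{S'},\CC/\QQ(i))$.

Let us fix $i$. For any space $S'$ over $S$ we set
$$\LL=\tau_{>i}Rf_*\QQ\simeq\bigoplus_{n>i}R^nf_*\QQ[-n],\qquad \cH(S')=H^{2i-1}(S',\LL\otimes\CC/\QQ(i)).$$
Since $\LL\otimes\Omega^{\ge i}_{S'}$ sits in degrees $>2i$, for a complex manifold of any dimension we have $\cH(S')=H^{2i}(S',\LL\otimes\QQ(i)_{S'})$. We denote by
$$\xi(V)=\xi_i(V)\in\cH(S')$$
the image of $\widehat{\ch}_i(V)$. Note that $\xi_1=0$ for degree reasons. All $\xi_i$ vanish for the same reason if $f$ has relative dimension at most $1$.

\begin{lemma}\label{Leray}
Assume that $\xi_j(V)=0$ for all $j\le i$ and that $\dim S'<i$. Then $\hat c_i(V)$ lies in $L^{i-1}H^{2i-1}(\cX_{S'},\CC/\QQ(i))$.
\end{lemma}

\begin{proof}
By assumption $\widehat{\ch}_j(V)$ comes from $\tau_{\le j}Rf_*\QQ\otimes\QQ(j)_{S'}$. The truncations are compatible with products, so by Newton's formulas $\hat c_i(V)$ comes from $\tau_{\le i}Rf_*\QQ\otimes\QQ(i)_{S'}$. This is the assertion.
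\end{proof}

\begin{lemma}\label{comparison}
Assume that $\cX_{S'}\to S'$ and $(V,\nabla)$ are algebraic and defined over $k$, and that $\dim S'<i$. Then $\cl(c_i(V))$ is the image of $\hat c_i(V)$ under $H^{2i-1}(\cX_{S'},\CC/\QQ(i))\to H^{2i}_\per(\cX_{S'},i)$.
\end{lemma}

\begin{proof}
We use the description of Deligne classes by differential characters of simplicial connections (see \cite{Ka} and \cite{DHZ}). Set $U=\cX_{S'}$ and let $I$ be the ideal of smooth forms generated by $f^*\Omega^1_{S'}$. It is closed under $d$, and $I^i=0$. Call a smooth connection on $V$, or on its pull-back to the realization of a \v Cech nerve, \emph{adapted} if its matrices in frames of $V^\nabla$ have entries in $I$. The $i$-th Chern form of an adapted connection vanishes, and so does the transgression form between two of them. Hence all adapted connections have the same Cheeger--Simons class. This class is $\hat c_i(V)$, because the canonical connection on $B_\bullet\GL(r)$ pulls back to an adapted one under the transition functions of $V^\nabla$.

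Now take an affine covering $\{U_\alpha\}$ of $U$ trivializing $V$, and algebraic connections $\nabla_\alpha$ on $V|_{U_\alpha}$ over $k$. The $i$-th Chern form of the simplicial connection $\sum t_\alpha\nabla_\alpha$ lies in the Thom--Whitney complex computing $R\Gamma(U,\Omega^{\ge i}_{U/k})$. Together with the differential character it defines a class in $H^{2i}_\per(U,i)$. This class does not depend on the $\nabla_\alpha$, since the transgression forms lie in the same complex. Taking the trivial connections shows that it is $\cl(c_i(V))$. Taking connections that extend $\nabla$, we get an adapted connection, so it is the image of $\hat c_i(V)$.
\end{proof}

\subsection{Generic vanishing}

The following facts are standard in the theory of unramified cohomology.

\begin{lemma}\label{generic}
Let $Y$ and $Y'$ be smooth irreducible varieties over $S$ and let $c\in\cH(Y)$.
\begin{enumerate}
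\item If the pull-back of $c$ by a dominant generically finite morphism vanishes generically, so does $c$.
\item If $c$ vanishes generically, so does its pull-back by any $S$-morphism $Y'\to Y$.
\item If $g:Y\to Y'$ is a projective $S$-morphism with rationally connected general fibre, then $c$ is generically equal to $g^*c'$ for a class $c'$ on a dense open subset of $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by taking the trace. For the second we can assume that $Y'$ is a subvariety and, by induction on codimension, a principal divisor. After shrinking $Y$ the class $c$ vanishes outside $Y'$, so it is a Gysin image. Its restriction to $Y'$ is then a multiple of the first Chern class of the normal bundle, which is zero.

For the third take a multisection $Z$ of $g$, and let $c'$ be the trace of $c|_Z$ divided by the degree. Over a finite extension of $\CC(Y)$, the generic point of $Y$ is joined by a rational curve to each point of $Z$ in its fibre. These curves give homotopies over $S$, so the assertion follows from 1.
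\end{proof}

\subsection{Moduli spaces}\label{moduli}

Assume that $f$ has a section $x$. Fix $s\in S$ and set $\pi=\pi_1(\cX_s)$, $\Gamma=\pi_1(S)$ and $\Pi=\pi_1(\cX)=\pi\rtimes\Gamma$. If $\Gamma$ acts on a variety $N$, we write $N_\Gamma=(\tilde S\times N(\CC))/\Gamma$, where $\tilde S$ is the universal covering of $S$. The group $\Gamma$ acts on the affine $k$-schemes $R_B=\Hom(\pi,\GL(r))$ and $M_B=R_B/\!\!/\GL(r)$.

Let $R_\Hod\to S\times\AA^1$ be the moduli space of rank $r$ $\lambda$-connections on the fibres of $f$, framed along $x$, and let $M_\Hod=R_\Hod/\!\!/G$. Their fibres over $\lambda=0$ and $\lambda=1$ carry the subscripts $\Dol$ and $\DR$. We use the following results of Simpson (see \cite[Sections 6 and 7]{Si2}, \cite[Sections 4, 10 and 11]{Si3} and also \cite{dC}).
\begin{enumerate}
\item[(S1)] We have $R_\DR=(R_B)_\Gamma$ and $M_\DR=(M_B)_\Gamma$ as analytic spaces.
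\item[(S2)] The subsets of $R_\DR$ and $R_\Dol$ where the frame is orthonormal for a harmonic metric are homeomorphic. We denote both by $R^h$. There are homeomorphisms $M_\DR=R^h/K=M_\Dol$. The $\lambda$-connections attached to a harmonic bundle give a $K$-equivariant homotopy $R^h\times[0,1]\to R_\Hod$ between the two embeddings.
\item[(S3)] The Hitchin map on $M_\Dol$ is proper. In particular, its zero fibre $Z$, the nilpotent cone, is proper over $S$. Every $\CC^*$-orbit in $M_\Hod$ has a limit in $Z$ as $t\to0$. For $M=M_\Hod$ or $M_\Dol$, the quotient $((M\times\AA^1)-(Z\times0))/\CC^*$ is proper over $S$.
\end{enumerate}

By (S3) we have $M-Z\simeq E\times\RR_{>0}$ with $E$ proper over $S$. Locally on $S$, the sets $Z\cup(E\times(0,\epsilon))$ form a fundamental system of neighbourhoods of $Z$. So for every $\RR_{>0}$-equivariant complex $\mathcal K$ on $M$, bounded below, we have
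\begin{equation}\label{contraction}
H^*(M,\mathcal K)\simeq H^*(Z,\mathcal K).
\end{equation}

We also need fine moduli spaces, given by a construction that goes back to Nori. For each of the above spaces $R$ let $Q$ be the quotient of $R\times\AA^r$ by $\GL(r)$, linearized by the determinant. By the Hilbert--Mumford criterion, a pair $(V,v)$ with $v\in V_x$ is semistable if and only if $v$ lies in no proper subobject of $V$. Such pairs have no automorphisms. So $Q$ is projective over $M$ and carries a universal family, and over the stable locus it is a $\PP^{r-1}$-bundle. There it equals $(R^h\times S^{2r-1})/K$, so the stable parts of $Q_\Dol$ and $(Q_B)_\Gamma$ are homeomorphic, compatibly with the universal topological bundles.

\begin{lemma}\label{stacks}
The embeddings of $R^h$ into $R_\DR$, $R_\Dol$ and $R_\Hod$ induce isomorphisms on $K$-equivariant cohomology with coefficients in any local system on $S$.
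\end{lemma}

\begin{proof}
Let $\mathcal K$ be the direct image of the coefficients from the Borel construction of $R$ to $M=R/\!\!/G$. By \cite{Ne}, locally over $M$ the space $R$ retracts $K$-equivariantly onto a subset that is proper over $M$ and meets each fibre in a $K$-orbit, which is a deformation retract of the closed $G$-orbit. So the stalk of $\mathcal K$ at a point is the equivariant cohomology of the closed orbit over it.

The map $R^h\to M$ is also proper. Its fibre is a $K$-orbit in the closed $G$-orbit, with stabilizer a maximal compact subgroup of the $G$-stabilizer. Comparing stalks proves the assertion for $R_\DR$ and $R_\Dol$. The description of the stalks also shows that $\mathcal K_\Hod$ restricts to $\mathcal K_\Dol$. So the remaining case follows from (\ref{contraction}).
\end{proof}

\subsection{The universal class}\label{universal}

Let $D$ be the complex computing the cohomology of the analytic stack $[R_B/G]$ with coefficients in the complex $\QQ(i)_{[R_B/G]}$, formed with K\"ahler differentials. The tautological representation is a $\Pi$-equivariant bundle on this stack. Its $i$-th Chern character gives an element of $H^{2i}(\cX,D)$, and hence of $H^{2i}(S,\LL\otimes D)$. Only $\tau_{<i}D$ contributes to this group. Integration over semianalytic chains \cite{BH} maps $\tau_{<i}D$ to $R\Gamma([R_B/G],\CC/\QQ(i))[-1]$. We obtain a class
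$$\xi\in H^{2i-1}_K(R_\DR,\LL\otimes\CC/\QQ(i)),$$
whose pull-back by any holomorphic family $V$ is $\xi(V)$.

By Lemma \ref{stacks} and (S2), $\xi$ extends uniquely to $R_\Hod$, and its restrictions to the two copies of $R^h$ agree. So $\xi$ is defined for all families of $\lambda$-connections and is invariant under homotopies over $S$. It is additive for direct sums of flat bundles. It is then additive for direct sums of Higgs bundles, since the proof of Lemma \ref{stacks} applies to a product of two moduli spaces. Scaling an extension class shows that it is additive in exact sequences.

\begin{lemma}\label{real}
The image of $\xi$ in cohomology with coefficients in $\LL\otimes\CC/\RR(i)$ is zero.
\end{lemma}

\begin{proof}
Call this image $\xi_\RR$. The universal Deligne class is defined over $\RR$, and complex conjugation acts on $\CC/\RR(i)$ by $(-1)^{i-1}$. So $\rho\mapsto\bar\rho$ multiplies $\xi_\RR$ by $(-1)^{i-1}$. Passing to the dual multiplies it by $(-1)^i$. Hence the $K$-equivariant involution $\rho\mapsto{}^t\bar\rho^{-1}$ changes the sign of $\xi_\RR$.

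On $R^h$ this involution replaces the Higgs field $\theta$ by $-\theta$. It is therefore homotopic to the identity through the action of the circle, and $\xi_\RR=0$ by Lemma \ref{stacks}.
\end{proof}

\section{Components of the Dolbeault moduli space}

In this section $S$ is a point and $X=\cX$ has dimension at least $2$. We fix a smooth complete intersection curve $C\subset X$ of genus at least $2$. Since $\pi_1(C)\to\pi_1(X)$ is surjective, restriction embeds $M_B(X)$ as a closed subscheme of $M_B(C)$. The corresponding map of Dolbeault spaces is then finite and injective.

Let $N$ be an irreducible component of $M_\Dol$ that contains a stable point. Irreducible components of a complex variety are determined by its topology, so $N$ is also a component of $M_B$. Let $M$ be the normalization of $N$ for the Dolbeault structure, and let $M^\circ\subset M$ be the stable locus.

The base of any family of Higgs bundles carries a $1$-form $\alpha$, obtained by pairing $\theta|_C$ with the Kodaira--Spencer class of the underlying bundle on $C$. The form $\omega=d\alpha$ has weight $1$ for the $\CC^*$-action. On the stable locus of $M_\Dol(C)$ it is, up to a constant, the holomorphic symplectic form of Hitchin's hyperk\"ahler metric \cite{Hi}. We denote the Dolbeault and Betti complex structures of this metric by $I$ and $J$.

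\subsection{Singularities}

The first part of the next lemma is essentially Verbitsky's desingularization theorem \cite{Ve}.

\begin{lemma}\label{singularities}
\begin{enumerate}
\item At a stable point the local branches of $N$ in $M_\Dol(C)$ are smooth for both $I$ and $J$. The variety $M^\circ$ is smooth of even dimension $2d$, and $\omega$ is symplectic on it.
\item The complement of $M^\circ$ in $M$ has codimension at least $2$.
\item The variety $M$ has canonical singularities, and $\omega^d$ trivializes $K_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N'$ be a closed subset of a hyperk\"ahler manifold, analytic for both $I$ and $J$. Consider the dense open subset where it is smooth for both. There its second fundamental form is bilinear over the anticommuting operators $I$ and $J$, so it vanishes. Let $\Delta$ be a small convex ball and let $y\in\Delta$ be a point of this subset. Then $\exp_y(T_yN')\cap\Delta$ is a connected closed real analytic submanifold of $\Delta$ which agrees with $N'$ near $y$. By analytic continuation it lies in $N'$ and is complex for $I$ and $J$. So every irreducible component of $N'\cap\Delta$ is a hyperk\"ahler submanifold. This proves 1.

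The non-stable locus of $M_\Dol(C)$ is covered by finitely many products of stable loci of smaller rank. The direct sum maps are quasi-finite and holomorphic for $I$ and $J$. By the above, the preimages of $N$ under them have even dimension. So $M-M^\circ$ has even dimension, which proves 2.

It follows that $\omega^d$ trivializes $K_M$. Let $\tilde M\to M$ be a resolution. There is a proper generically finite map from a smooth variety onto $\tilde M$ that lifts to $Q_\Dol$. The pull-back of $\alpha$ to this variety is regular. Taking the trace, we see that $\alpha$, and hence $\omega^d$, is regular on $\tilde M$. This proves 3.
\end{proof}

\subsection{A product decomposition}

We use the following consequence of \cite[Theorem 1.3]{MW}. If $(\bar M,\Delta)$ is a projective klt pair with $K_{\bar M}+\Delta\equiv0$, then $\bar M$ has a finite covering, \'etale in codimension $1$, of the form $\bar F\times A\times A'$. Here $\bar F$ is rationally connected, $A$ is an abelian variety, $K_{A'}\equiv 0$, and the regular locus of $A'$ has no non-zero $1$-forms.

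\begin{proposition}\label{product}
There exists a finite covering $P=F\times A\to M$, \'etale over $M^\circ$, where $A$ is an abelian variety and $F$ is an open subset of a normal projective rationally connected variety.
\end{proposition}

\begin{proof}
We can assume that $d>0$. Let $Z\subset M$ be the nilpotent cone and set
$$\bar M=\big((M\times\AA^1)-(Z\times0)\big)/\CC^* .$$
This is a compactification of $M$. It is finite over the compactification of $M_\Dol$, so it is projective by \cite{dC}. Let $u$ be the coordinate on $\AA^1$. The boundary $D=\{u=0\}$ is the pull-back of an ample $\QQ$-divisor under the extended Hitchin map to a weighted projective space. So it is semiample.

Locally $\bar M$ is the quotient of a slice in $M\times\AA^1$ by a finite group, so it is klt by Lemma \ref{singularities}. Since $\omega$ has weight $1$, the action on $M$ is effective and the stabilizers are trivial in codimension $1$. The invariant form $\omega^d\wedge du/u^{d+1}$ then shows that $K_{\bar M}\sim-(d+1)D$. If $m\Delta$ is a general member of $|-mK_{\bar M}|$ for $m$ large and divisible, the pair $(\bar M,\Delta)$ is klt and $K_{\bar M}+\Delta\equiv0$. So we get a covering $\bar F\times A\times A'$ as above.

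The pull-back of $D$ is effective and numerically trivial on the fibres over $\bar F$, so its support is a union of such fibres. Thus the preimage of $M$ is $F\times A\times A'$ with $F$ open in $\bar F$. By purity it is \'etale over $M^\circ$, and $\omega$ is symplectic on its regular locus. The form $\alpha$ restricts to zero on a general copy of $A'_{\rm reg}$, so this copy is isotropic. Hence $\omega$ maps its normal bundle, which is trivial, onto its cotangent bundle. So $A'$ is a point.
\end{proof}

\section{Chern classes in families}

The main result of this section is the following theorem.

\begin{theorem}\label{vanishing}
Let $V$ be an algebraic family of flat bundles or of Higgs bundles on $\cX/S$. Then for every $i$ the class $\xi_i(V)$ vanishes generically on $S$.
\end{theorem}

We prove it by induction on the rank $r$, for all $f$ at once. We can assume that $i\ge2$ and that $f$ has relative dimension at least $2$. By Lemma \ref{generic} we may replace $S$ by any smooth variety that is dominant and generically finite over it, and we do so without further mention. In particular, $f$ has a section and every construction over the algebraic closure of $\CC(S)$ is defined over $S$. This field is isomorphic to $\CC$, so Section 2 applies over it. We also assume that the varieties we construct are topologically locally trivial over $S$.

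\subsection{Reduction to a smooth moduli space}\label{reduction}

If the geometric generic member of $V$ is not stable, the theorem follows from additivity and induction. Otherwise $V$ defines a section of $Q_\Hod$. By (S3) its $\CC^*$-orbit extends to a map $S\times\AA^1\to Q_\Hod$, which is a homotopy to a family of Higgs bundles. So we can assume that $V$ is a family of stable Higgs bundles.

Apply Proposition \ref{product} to a component containing $V$. We get $P=F\times_SA$, finite over $M_\Dol$. Let $P^\circ\subset P$ be the stable locus and let $\Sigma=P-P^\circ$. Let $Y^\circ\to P^\circ$ be the $\PP^{r-1}$-bundle pulled back from $Q_\Dol$, and let $Y$ be a resolution of its closure in $P\times_{M_\Dol}Q_\Dol$. Denote by $g:Y\to A$ the projection. The family $V$ comes from a section of $Y^\circ$. By Lemma \ref{generic} it is enough to show that $\xi$ vanishes generically on $Y$.

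Taking limits of $\CC^*$-orbits again, we see that on a dense open subset the map $Y\to Q_\Dol$ is homotopic to a map into the preimage of the nilpotent cone. This preimage is proper over $S$. So $\xi$ agrees generically with a class on a smooth birational model of $Y$ which is projective over $A$. The general fibre of this model is rationally connected, being birational to a $\PP^{r-1}$-bundle over an open subset of a fibre of $F$. By Lemma \ref{generic} there is a class $\xi_A$ on a dense open subset of $A$ such that $\xi=g^*\xi_A$ generically on $Y$. By the same lemma this equality holds generically on every subvariety dominating $A$. Therefore it suffices to prove the following:
\begin{quote}
$(*)$ There is a $\QQ$-linear combination of multisections of $g$, of non-zero degree, along which the trace of $\xi$ vanishes generically on $A$.
\end{quote}

If $\Sigma$ dominates $A$, we take a multisection lying over $\Sigma$. It parametrizes non-stable Higgs bundles, so $(*)$ holds by induction.

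From now on we assume that $\Sigma$ does not dominate $A$. Let $A^\circ\subset A$ be the complement of the closure of its image. The singular locus of the fibre $P_s$ equals ${\rm Sing}(F_s)\times A_s$ and is contained in $\Sigma$. So \emph{$P_s$ is smooth}. We set
$$\dim P_s=2d,\qquad q=2\dim A_s,\qquad e=d-\dim A_s .$$
The action of $\RR_{>0}$ lifts to $P_s$, so by (\ref{contraction}) $P_s$ has the cohomology of its nilpotent cone $Z_s$. In particular, $H^1(P_s,\QQ)$ has weights at most $1$ and comes from a smooth compactification. Since rationally connected varieties have no $H^1$, we get
\begin{equation}\label{H1}
H^1(P_s,\QQ)=H^1(A_s,\QQ).
\end{equation}

\subsection{The Betti side}

\begin{lemma}\label{Betti}
There is a normal affine $k$-variety $P_B$ with a $\Gamma$-action and an equivariant finite map to $M_B$, such that $P=(P_B)_\Gamma$ as topological spaces over $(M_B)_\Gamma$. The space $H^1(P_B(\CC),\QQ)$ is spanned by the classes of units.
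\end{lemma}

\begin{proof}
The image of $P$ is $N_\Gamma$ for a $\Gamma$-invariant irreducible component $N$ of $M_B$. Let $U\subset N$ be the locus of smooth stable points. By Lemma \ref{singularities} and Proposition \ref{product}, $P$ is a finite topological covering over $U_\Gamma$. Its pull-back to $\tilde S\times U$ has the form $\tilde S\times U'$, where $U'\to U$ is a $\Gamma$-equivariant finite covering. By Riemann's existence theorem, $U'$ and the action are algebraic and defined over $k$. Let $P_B$ be the normalization of $N$ in $U'$. Normalization is a topological construction: the points over $y\in N$ are the germs of connected components of $U'$ over small neighbourhoods of $y$. So $P=(P_B)_\Gamma$.

The circle acts on $U$, and $-1$ acts by the antiregular map $\rho\mapsto{}^t\bar\rho^{-1}$. Lifting a path from $1$ to $-1$, we get an antiregular automorphism of $U'$ which is homotopic to the identity. It exchanges the parts of $H^1(U')$ of types $(1,0)$ and $(0,1)$, so both vanish. Hence $H^1(U',\QQ)$ is spanned by units. A unit whose class extends to $P_B$ has no zeros or poles there, so it is a unit on $P_B$.
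\end{proof}

Let $\Lambda=\cO(P_B)^*/k^*$. By (\ref{H1}) this lattice has rank $q$. The units define a $\Gamma$-equivariant morphism $t:P_B\to T$, where $T$ is a torsor under the torus with character group $\Lambda$, and $\Gamma$ acts on $T$ by affine transformations.

We define $Y_B^\circ\subset Y_B\to P_B$ in the same way as $Y^\circ\subset Y$, using $Q_B$ and a functorial resolution. So $Y_B$ is a smooth $k$-variety of dimension $2d+r-1$ with a $\Gamma$-action, and it carries a $\Pi$-equivariant vector bundle $\cV$. We also write $t$ for the map $Y_B\to T$. By Subsections \ref{moduli} and \ref{universal} we have $(Y^\circ_B)_\Gamma=Y^\circ$, compatibly with the universal bundles and with $\xi$.

For a $k$-variety $N$ let $C(N,j)$ and $C_c(N,j)$ be the complexes of rational motivic cohomology of weight $j$, without and with compact supports. We use their standard functorialities and the Hodge realization at the level of $\infty$-categories (see \cite{CD} and \cite{Tu}). If $\Gamma$ acts on $N$, they define locally constant complexes on $S$. We need two facts.
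\begin{enumerate}
\item[(M1)] $H^m(C_c(N,0))=W_0H^m_c(N(\CC),\QQ)$. Indeed, the realization map between these groups is compatible with localization sequences and is bijective for smooth projective $N$.
\item[(M2)] For $j\ge1$ we have $C(k,j)=K_{2j-1}(k)_\QQ[-1]$. For $j\ge2$ the regulators to $\CC/\RR(j)$, attached to all the embeddings $k\to\CC$, are jointly injective (see \cite{Bo} and \cite{Be}).
\end{enumerate}

The bundle $\cV$ has Chern characters in $H^{2j}(\cX,C(Y_B,j))$. Let $H\in H^2(\cX,\QQ)$ be the class of a relative polarization and let $n=\dim\cX_s$. We set
$$h=x^*c_1(\cV)\in H^2(S,C(Y_B,1)),\qquad \sigma=f_*\big(c_2(\End\cV)\cdot H^{n-1}\big)\in H^2(S,C(Y_B,2)),$$
and we use the same letters for their topological classes. The same formulas show that on $Y^\circ$ these are classes of algebraic divisors for the Dolbeault structure. The class $h$ is ample on the fibres of $Y^\circ\to P^\circ$. The class $\sigma$ descends to $P^\circ$, and then extends to $P$ because $\Sigma$ has codimension at least $2$. Since it has motivic weight $2$, it lies in $F^2H^2(P_B)$.

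\begin{lemma}\label{top}
There is a $\Gamma$-invariant class $w\in W_0H^{2d}_c(P_B(\CC),\QQ)$ which is Poincar\'e dual to $W_s\times A_s$, where $W$ is a $\QQ$-cycle on $F$, proper of relative dimension $e$ over $S$, and $\sigma^e\cdot W_s\ne0$.
\end{lemma}

\begin{proof}
As $P_B$ is affine of dimension $2d$, the cohomology of $Z_s$ vanishes above degree $2d$. So $\dim Z_s\le d$. Let $a\in A^\circ_s$. The lifts of $\CC^*$-orbits have constant image in $A_s$, so $F_s\times\{a\}$ contains a point over a stable fixed point. The weights on the tangent space at this fixed point are integers, and $\omega$ pairs the weight $j$ with $1-j$. So $d$ of them are non-positive. By the Bia\l ynicki-Birula decomposition, the points that have a limit as $t\to\infty$ form a set of dimension at least $d$. These points are nilpotent, so $\dim Z_s=d$.

The Hitchin map is constant along $A_s$. Hence $H_{2d}(P_s,\QQ)$ has a non-empty basis of classes $W_{j}\times A_s$, where $W_{j}\subset F_s$ are compact subvarieties of dimension $e$. After a base change they are defined over $S$, and $\Gamma$ acts trivially on this group.

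The determinant of the Higgs bundle is constant on $F_s\times\{a\}$, by rational connectedness. On the moduli space of Higgs bundles on $C$ with fixed determinant, $\int_Cc_2(\End)$ is a positive multiple of the class of the ample determinant line bundle. Restriction to $C$ is finite, so $\sigma^e\cdot W_{j}>0$.

Let $t_1,\dots,t_q\in H^1(P_s,\QQ)$ be the classes of a basis of $\Lambda$, and set $\Omega=\sigma^et_1\cdots t_q$. By (\ref{H1}), for any compact $e$-cycle $W_s$ on $F_s$ we have
$$\int_{W_s\times A_s}\Omega=c\,(\sigma^e\cdot W_s)$$
with a constant $c\ne0$. So $\Omega$ is a non-zero rational class in $F^{2d}H^{2d}(P_B)$, as $2e+q=2d$. Such a class cannot lie in $W_{4d-1}$. The cup product pairing is a morphism of mixed Hodge structures, and it is perfect because $P_B(\CC)=P_s$ is a manifold. Hence some $w\in W_0H^{2d}_c(P_B)$ pairs non-trivially with $\Omega$. This class has the required properties.
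\end{proof}

By (M1) and Poincar\'e duality, $C_c(P_B,0)$ has no cohomology below degree $2d$. So $w$ lifts uniquely to a class in $H^{2d}(S,C_c(P_B,0))$, and its topological class is that of the cycle $W\times_SA$. We pull it back to $Y_B$ and still denote it by $w$.

\subsection{Application of Borel's theorem}

\begin{proposition}\label{Borel}
We have $t_!(w\,\sigma^eh^{r-1}\xi)=0$ in $H^{q+2i-1}\big(S,\LL\otimes R\Gamma_c(T(\CC),\CC/\QQ(i))\big)$.
\end{proposition}

\begin{proof}
Let $u\in H^{2i}(S,\LL\otimes C(Y_B,i))$ be the image of $\ch_i(\cV)$. Since $\dim Y_B-\dim T=2e+r-1$, we get a motivic class
$$\kappa=t_!(w\,\sigma^eh^{r-1}u)\in H^{q+2i}(S,\LL\otimes C_c(T,i)).$$
Only $\tau_{<q+i}C_c(T,i)$ contributes to this group. If we forget the action of $\Gamma$, then
$$C_c(T,i)\simeq\bigoplus_m{\textstyle\bigwedge^m}\Lambda\otimes C(k,i-m)[-q-m].$$
So by (M2) the cohomology of the truncation consists of the groups
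$${\textstyle\bigwedge^m}\Lambda\otimes K_{2(i-m)-1}(k)_\QQ\quad\text{in degree }q+m+1,\qquad 0\le m\le i-2 .$$

Let $\nu:k\to\CC$ be an embedding. In degrees $<q+i$, the Deligne--Beilinson complex of $T^\nu$ with compact supports and weight $i$ agrees with $R\Gamma_c(T^\nu(\CC),\CC/\QQ(i))[-1]$. The regulators therefore give an equivariant map
$$\tau_{<q+i}C_c(T,i)\to\prod_\nu\tau_{<q+i}\big(R\Gamma_c(T^\nu(\CC),\CC/\RR(i))[-1]\big).$$
On cohomology it is the identity of $\bigwedge^m\Lambda$ tensored with the injection in (M2); here we use $i-m\ge2$. So it is injective on the $E_2$-terms of the spectral sequences computing $H^*(S,\LL\otimes-)$. The spectral sequence of the target degenerates, because the translation invariant forms on the compact torus $T^\nu(\CC)/\RR_{>0}^q$ split the complex equivariantly. Hence the map is injective on the abutments. In other words, $\kappa$ is detected by its real regulators.

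The regulator of $u$ at $\nu$ is the image of the class $\xi(\cV^\nu)$ of the holomorphic family $\cV^\nu$ over $(Y_B^\nu)_\Gamma$. The complex $R\Gamma(-,\CC/\QQ)[-1]$ is an ideal in Deligne--Beilinson cohomology, on which the latter acts through its topological classes. So the regulator of $\kappa$ at $\nu$ is
$$t^\nu_!\big(w^\nu(\sigma^\nu)^e(h^\nu)^{r-1}\,\xi(\cV^\nu)\big),$$
where the first three factors are topological. By Lemma \ref{real} this vanishes modulo $\RR(i)$ for every $\nu$. Therefore $\kappa=0$. Its regulator for the given embedding is the class in the statement.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{vanishing}]
The space $T_\Gamma$ is fibrewise homotopy equivalent to a bundle of compact tori. Choose a section of $F\to S$. It embeds $A$ into $P$, and we let $\varphi:A\to T_\Gamma$ be the restriction of $t$. By (\ref{H1}) we have $H^1(P_s,A_s;\mathbb Z)=0$. So $t:P\to T_\Gamma$ is homotopic over $S$ to the composition of $P\to A$ with $\varphi$. By Lemma \ref{Betti}, $\varphi$ induces an isomorphism on the rational homology of the fibres. Under Poincar\'e duality $t_!$ is the map induced on the homology of the fibres. So Proposition \ref{Borel} implies that the push-forward of $w\,\sigma^eh^{r-1}\xi$ by $(Y_B)_\Gamma\to A$ vanishes in $\cH(A)$.

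Now restrict to $A^\circ$. Over it $(Y_B)_\Gamma$ coincides with $Y^\circ$. The class $w$ is that of the preimage of $W\times_SA^\circ$, an algebraic cycle which is proper over $A^\circ$. Since $\sigma$ and $h$ are divisor classes, $w\,\sigma^eh^{r-1}$ is generically the class of a linear combination of multisections of $g$. Its degree is a positive multiple of $\sigma^e\cdot W_s$, which is non-zero. We have just seen that the trace of $\xi$ along it vanishes. This proves $(*)$, and hence the theorem.
\end{proof}

\subsection{Bloch's conjecture and its Higgs version}

\begin{proof}[Proof of Theorem \ref{main3}]
The classes $\xi_i(V)$ are zero for large $i$. By Theorem \ref{vanishing} they all vanish on a dense open subset $S^\circ$. It remains to apply Lemma \ref{Leray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be flat, and spread $(X,V,\nabla)$ out over a $k$-variety $S$. The set $S^\circ$ on which the classes $\xi_i(V)$ vanish can be chosen over $k$. Indeed, its complement is the generic member of a family of closed subsets defined over $k$. This family is topologically locally trivial over a dense open set, so we can replace the generic member by a member defined over $k$. Now Theorem \ref{main3} and Lemma \ref{comparison} show that the spread over $S^\circ$ satisfies Definition \ref{filtration} with $j=i$.

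Let $V$ be a Higgs bundle. Each of its stable factors moves, along a map $\AA^1\to Q_\Dol$, to a Higgs bundle whose polystable representative is fixed by $\CC^*$. By \cite[Section 4]{Si1} this representative is the graded bundle of a complex variation of Hodge structure. So $V$ has the same Chern classes in $\CH^*(X)$ as some flat bundle, and the first case applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main2}]
Take a spread $\cZ$ of $c_i(V)$ as in Definition \ref{filtration}, with $S$ affine. Let $S'\subset S$ be a general linear section over $k$ of dimension $\min(\dim S,i-1)$. The maps $H^a(S,R^nf_*\QQ)\to H^a(S',R^nf_*\QQ)$ are bijective for $a\le i-2$ and injective for $a=i-1$. So the absolute Hodge class of $\cZ$ lies in the $i$-th Leray step if that of $\cZ_{S'}$ does. As $\cZ_{S'}$ is homologically trivial, this means that the extension
$$0\to H^{2i-1}(\cX_{S'},\QQ(i))/L^{i-1}\to E\to\QQ\to0,$$
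defined by the cohomology of the complement of its support, splits in mixed Hodge structures. By \cite{Ar} this is an extension of Nori motives over $k$. Its de Rham--Betti realization splits by Theorem \ref{main}. So it splits by (P), and $c_i(V)\in F^i_H$.

Under the two additional conjectures $F^\bullet_H$ is a Bloch--Beilinson filtration \cite{Le}. The Hodge conjecture implies the standard conjectures, and then the classes in $F^i\CH^i(X)_\QQ$ are algebraically equivalent to zero (see \cite[p.~226--227]{Ja}).
\end{proof}

\subsection{Is the period conjecture necessary?}

We use (P) only because the local connections $\nabla_\alpha$ in the proof of Lemma \ref{comparison} may have poles of high order at the boundary of $S'$.

\begin{question}
In the situation of Lemma \ref{comparison}, does $\hat c_i(V)$ map to the Deligne--Beilinson class of $c_i(V)$, modulo the image of $L^{i-1}H^{2i-1}(\cX_{S'},\CC)$?
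\end{question}

Together with Theorem \ref{main3}, a positive answer would prove Bloch's conjecture for the Leray filtration on Deligne--Beilinson cohomology unconditionally.

\end{document}
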